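# A Rigorous Topological Mott Insulator of Weakly Repulsive Fermions in a Lieb Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that spinless fermions in a Lieb lattice, with uniform real nearest-neighbor hopping and density-density repulsion, form a topological Mott insulator when a suitable periodic on-site potential is applied. At filling 2/3 or 1/3, the full many-body Hamiltonian has exactly two low-lying states. They break time reversal spontaneously, carry opposite loop currents, and have Hall conductivities $\pm\nu e^2/h$, where $\nu$ is any prescribed positive integer. The repulsion may be arbitrarily weak, and nearest-neighbor repulsion alone suffices. The gap is bounded below by a constant times the repulsion, uniformly in the system size. No mean-field approximation is made. The result covers the interaction of homogeneously Rydberg-dressed atoms, for any blockade radius and any finite cutoff of its tail. The potential has a large period, which we do not optimize.

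---

A two-dimensional insulator can have a quantized Hall conductivity in zero magnetic field, provided that time reversal is broken [1,2]. Usually this breaking is built into the Hamiltonian through complex hopping amplitudes. Raghu *et al.* [3] proposed that repulsion between fermions could produce it spontaneously. The resulting quantum anomalous Hall (QAH) state is called a topological Mott insulator (TMI).

Whether this happens in a given model has proved delicate. The mean-field QAH phase of the honeycomb lattice is not found in large exact-diagonalization and density-matrix renormalization group (DMRG) studies [4]. Quadratic band touchings are more favorable according to the perturbative renormalization group [5,6], and DMRG supports a TMI in kagome and checkerboard lattices [7,8]. For the Lieb lattice, Dauphin, Müller and Martin-Delgado [9] obtained a Hartree-Fock QAH phase driven by next-to-nearest-neighbor repulsion, and proposed to reach it by Rydberg dressing. Cardarelli *et al.* [10] treated the dressed interaction up to fourth neighbors in a checkerboard lattice with $\pi$ flux, by mean-field theory and DMRG. Twisted optical bilayers have also been proposed [11]. All these results rest on approximations or on finite systems.

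Exact Chern-insulating ground states are known in flat-band ferromagnets [12–14], where topological bands are supplied by specially chosen hopping or by projection. To our knowledge, no proof of a TMI has been published for fermions with ordinary hopping and density-density repulsion.

Here we give such a proof for the Hamiltonian of Ref. [9], with the staggering potential replaced by a potential of longer period. The result goes beyond the earlier work in four respects. (i) The symmetry breaking, the gap and the Hall conductivity are established for the full Hamiltonian in the thermodynamic limit, so all competing orders are excluded. (ii) There is no coupling threshold and no condition on the ratio $V_2/V_1$ of next-to-nearest to nearest-neighbor repulsion. In Ref. [9] the QAH mass is proportional to $V_2$, and the thresholds reported at $V_1=0$ are $V_2=0.37J$ and $0.13J$. (iii) The gap is at least linear in the interaction, whereas the weak-coupling gap predicted at a quadratic band touching is exponentially small [5]. (iv) Every Chern number occurs.

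We study the Hamiltonian

$$
H=-J\sum_{\langle i,j\rangle}\big(c_i^\dagger c_j+c_j^\dagger c_i\big)+\sum_i\epsilon_i n_i+\sum_{i<j}V(r_{ij})\,n_in_j . \tag{1}
$$

The $A$ sites of the Lieb lattice form a square lattice of spacing $2a$, and the $B,C$ sites are the midpoints of its edges. The potential $\epsilon_i$ is real and includes the chemical potential. The repulsion $V\ge0$ has finite range. We write $V_1,\dots,V_4$ for its values at the distances $a,\sqrt2a,2a,\sqrt5a$, and set

$$
U=\tfrac14\,(V_1+V_2+V_3+V_4). \tag{2}
$$

In Ref. [9] only $V_1$ and $V_2$ are nonzero.

Time reversal $T$ is complex conjugation in the occupation basis, and operators commuting with it are called real. Since $H$ is real, every isolated group of bands at $V=0$ has Chern number zero. A nonzero Hall conductivity must therefore be generated by the interaction. The order parameter is the current around a plaquette, whose eight boundary sites we label $m=0,\dots,7$ modulo 8, starting at a corner:

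$$
I=i\sum_m\big(c^\dagger_{m+1}c_m-c^\dagger_mc_{m+1}\big),\qquad TIT=-I. \tag{3}
$$

**Theorem.** *Fix a finite-range repulsion with $U>0$, an integer $\nu\ge1$, and a filling $n\in\{1/3,2/3\}$. There are an integer $\ell$ and a number $J_0$ such that, for every $J\ge J_0$, there is a potential $\epsilon_i$, periodic with a supercell of $2\ell\times2\ell$ Lieb cells, for which the following holds on all sufficiently large tori of $L\times L$ supercells.*

*(a) The two lowest eigenvalues of $H$ on Fock space differ by $O(L^{-\infty})$, and their eigenvectors have filling $n$. All other eigenvalues lie at least $c_\nu U$ higher, where $c_\nu>0$ depends only on $\nu$.*

*(b) Up to $O(L^{-\infty})$, the low-energy space is spanned by orthonormal vectors $\Phi_+$ and $\Phi_-=T\Phi_+$, which have periodic thermodynamic limits $\omega_\pm$. Every supercell contains a plaquette with $\omega_-(I)=-\omega_+(I)$ and $|\omega_\pm(I)|>1/2$.*

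*(c) The states $\omega_\pm$ are gapped ground states with Hall conductivities $\pm\nu e^2/h$.*

*These properties persist under every sufficiently small real, number-conserving perturbation of the same period and of a given finite range. In particular, they hold on an open set of potentials.*

Here $O(L^{-\infty})$ denotes an error that decays faster than every power of $L$. Only the ratio $V/J$ matters, so the theorem covers all sufficiently weak couplings of the given shape.

The mechanism is as follows. The potential divides the lattice into eight-site rings, separated by single barrier sites. Each ring has a pair of degenerate orbitals with opposite circulation, which we place at the Fermi level. Occupying both costs the energy $U$ of Eq. (2). Tunneling through a barrier has an amplitude proportional to $J^2/\epsilon_i$, so the barrier potential sets both its size and its sign. The rings thus realize a bilayer square lattice with freely adjustable real hopping.

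In this bilayer we build two nearly flat bands of Chern numbers $\pm\nu$, exchanged by $T$, with enough particles to fill one of them. The repulsion forces all these particles into the same band. The orbital degeneracy of weakly coupled plaquettes was exploited earlier in Ref. [15]. The reduction to a bilayer is in the spirit of the perturbative gadgets of Refs. [16,17].

The main difficulty is that the errors of such reductions grow with the volume, while the gap does not. The standard stability theorems assume either a finite-range frustration-free Hamiltonian [18] or a gapped free-fermion Hamiltonian [19], and our reference model is neither. In Apps. A and B we show that a single operator, which counts defects of the two reference states, is uniformly gapped and controls every quasi-local perturbation that annihilates them. Appendix C deduces stability, uniformly in the energies of the eliminated modes. Appendix D constructs the potential, and App. E completes the proof.

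For an implementation, off-resonant Rydberg dressing with Rabi frequency $\Omega$ and detuning $\Delta$ gives the pair potential [9,20]

$$
V(r)=\frac{2\Omega^4}{\Delta^3}\,\frac{1}{1+(r/r_c)^6}. \tag{4}
$$

Truncated at any distance $\ge a$, it has $U>0$ for every blockade radius $r_c$. Homogeneous dressing therefore suffices, and the plateau regime $V_2\approx V_1$ is not needed. The only other ingredient is a static pattern of light shifts.

The theorem is an existence result. We have not estimated $\ell$, $J_0$, $c_\nu$ or the tolerance on $\epsilon_i$, and we do not claim that they are within experimental reach. The proof does not cover the untruncated $r^{-6}$ tail, and it does not decide the phase diagram for the three-site potential of Ref. [9].

## Appendix A: Flat-band Hamiltonian

Throughout, $L$ is large, and $C,c$ denote positive constants independent of $L$.

*Choice of the band.* Let $i,j,\dots$ label the sites of a honeycomb lattice with $L\times L$ cells. We need a translation-invariant projection $P$, with a real-analytic Bloch matrix of rank one and Chern number $\nu$, such that:

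- **(P1)** $2/5<P_{ii}<3/5$.
- **(P2)** For every nearest-neighbor pair $i,m$ there is a neighbor $l$ of $i$ with $\operatorname{Im}(P_{im}P_{ml}P_{li})\ne0$.

Start from Haldane's model [2]. With $(\theta_0,\theta_1,\theta_2)=(0,k_1,k_2)$ and indices modulo 3, put

$$
f=\sum_\alpha e^{i\theta_\alpha},\qquad g=\sum_\alpha\sin(\theta_{\alpha+1}-\theta_\alpha),\qquad \mathbf d=(\operatorname{Re}f,\operatorname{Im}f,g).
$$

The vector $\mathbf d$ never vanishes. Let $P(\mathbf k)=(1-\hat{\mathbf d}\cdot\boldsymbol\sigma)/2$.

Since $g$ is odd and $|\mathbf d|$ is even, $P_{ii}=1/2$. By cyclic symmetry, the nearest-neighbor elements equal $-\frac16\langle|f|^2/|\mathbf d|\rangle$ and the second-neighbor elements equal $\pm\frac i6\langle g^2/|\mathbf d|\rangle$, where the brackets denote Brillouin-zone averages. Hence (P1) and (P2) hold.

The degree of $\hat{\mathbf d}$ can be changed to any integer by modifying the map continuously inside a disc of arbitrarily small area. Approximate the modified map uniformly by a trigonometric polynomial, and normalize it. This gives an analytic $P$ of Chern number $\nu$ whose matrix elements are arbitrarily close to the previous ones, so (P1) and (P2) survive. The elements $P_{ij}$ decay exponentially, and both properties hold uniformly on large tori.

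*The Hamiltonian.* Place two modes $a_i,b_i$ on each site, and set $c_{i\pm}=(a_i\pm ib_i)/\sqrt2$. Time reversal fixes $a_i,b_i$ and exchanges $c_{i+}$ with $c_{i-}$. Define

$$
p_{i+}=\sum_jP_{ij}c_{j+},\qquad p_{i-}=\sum_j\overline{P_{ij}}\,c_{j-},\qquad q_{i\sigma}=c_{i\sigma}-p_{i\sigma}.
$$

The particle numbers in the lower and upper bands are $N_P=\sum p^\dagger_{i\sigma}p_{i\sigma}$ and $N_Q=\sum q^\dagger_{i\sigma}q_{i\sigma}$. Our reference model is a topological Hubbard model of the type introduced in Ref. [13]:

$$
H_*=3U N_Q+U\sum_in_{i+}n_{i-}-\frac U8\,(N_P+N_Q-L^2). \tag{A1}
$$

In the modes $a,b$ its hopping is real, and $n_{i+}n_{i-}=n_{ia}n_{ib}$.

Let $\Psi_+$ be the Slater determinant that fills the lower band of species $+$, and let $\Psi_-=T\Psi_+$. Both are annihilated by $H_*$. Let $\Pi_*$ project onto their span. With $A_{ij}=p_{i+}p_{j-}$, define the defect operator

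$$
D=N_Q+\sum_i\big(A_{ii}^\dagger A_{ii}+A_{ii}A_{ii}^\dagger\big). \tag{A2}
$$

We claim that

$$
H_*\ge\frac U6\,D. \tag{A3}
$$

Indeed, $c_{i+}c_{i-}-A_{ii}=c_{i+}q_{i-}-p_{i-}q_{i+}$. The inequality $\|u+v\|^2\ge\frac12\|u\|^2-\|v\|^2$ then gives

$$
\sum_in_{i+}n_{i-}\ge\tfrac12\sum_iA_{ii}^\dagger A_{ii}-2N_Q .
$$

Moreover, $\{p_{i\sigma},p_{i\sigma}^\dagger\}=P_{ii}$ and $\sum_iP_{ii}=L^2$ imply

$$
N_P-L^2=\sum_iP_{ii}^{-1}\big(A_{ii}^\dagger A_{ii}-A_{ii}A_{ii}^\dagger\big).
$$

Insert both relations into (A1). The coefficients of $N_Q$, $A_{ii}^\dagger A_{ii}$ and $A_{ii}A_{ii}^\dagger$ become $7U/8$, $U/2-U/(8P_{ii})$ and $U/(8P_{ii})$. By (P1), each exceeds $U/6$.

Although $D$ contains only the operators $A_{ii}$, it controls every $A_{ij}$ at a polynomial cost.

**Lemma 1.** *There are $C,\kappa$ such that, whenever $i,j$ are at graph distance at most $r$, with $r\ge1$,*

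$$
\sum_x\big(A^\dagger_{i+x,j+x}A_{i+x,j+x}+A_{i+x,j+x}A^\dagger_{i+x,j+x}\big)\le Cr^\kappa D ,
$$

*where $x$ runs over the lattice translations.*

*Proof.* The relations $\{p_{i+},p_{j+}^\dagger\}=P_{ij}$ and $\{p_{i-},p_{j-}^\dagger\}=P_{ji}$ give

$$
[A_{ij},A_{ll}^\dagger]=P_{il}P_{lj}-P_{lj}\,p_{l+}^\dagger p_{i+}-P_{il}\,p_{l-}^\dagger p_{j-},
$$

and hence

$$
\big[[A_{ij},A_{ll}^\dagger],A_{mn}\big]=P_{ml}P_{lj}A_{in}+P_{il}P_{ln}A_{mj}. \tag{A4}
$$

Fix a vector $\psi$ and put $e_{ij}=\|A_{ij}\psi\|+\|A_{ij}^\dagger\psi\|$. Every $A_{ij}$ has norm at most one. So the left side of (A4), or its adjoint, maps $\psi$ to a vector of norm at most $2(e_{ij}+e_{ll}+e_{mn})$. Let $M(r)$ be the maximum of $\sum_xe^2_{i+x,j+x}$ over pairs at distance at most $r$. Clearly $M(0)\le2\langle\psi,D\psi\rangle$.

For $j=i$ and $n=m$, the right side of (A4) is $z_lA_{im}+\bar z_lA_{mi}$, with $z_l=P_{ml}P_{li}$. Let $i,m$ be neighbors, and use this identity twice: with $l=i$, and with the site $l$ of (P2). Since

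$$
\operatorname{Im}(\bar z_iz_l)=P_{ii}\operatorname{Im}(P_{im}P_{ml}P_{li})\ne0,
$$

the two equations can be solved for $A_{im}$ and $A_{mi}$. Therefore $M(1)\le CM(0)$.

For $j=m=l$, the right side of (A4) is $P_{ll}^2A_{in}+P_{il}P_{ln}A_{ll}$, so $e_{in}\le C(e_{il}+e_{ll}+e_{ln})$. Taking $l$ halfway along a shortest path from $i$ to $n$ gives $M(2r)\le CM(r)$. Iteration proves the lemma. ∎

## Appendix B: Relative bound and spectral gap

From now on each cell may contain a fixed finite number of further *frozen* modes, each designated as empty or filled. Put $\eta_i=n_i$ for an empty mode and $\eta_i=1-n_i$ for a filled one. We extend $\Psi_\pm$ by requiring $\eta_i=0$, and add $\sum_i\eta_i$ to $D$.

Let $\Lambda(x,r)$ be the square of cells within sup-distance $r$ of the cell $x$. Let $d_x(B,r)$ be the norm distance from an operator $B$ to the operators supported in $\Lambda(x,r)$, and set

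$$
\|B\|_{s,x}=\|B\|+\sup_r(1+r)^s\,d_x(B,r).
$$

**Lemma 2.** *There are $s$ and $C$ with the following property. If the $B_x$ are Hermitian, $B_x\Pi_*=0$ and $\|B_x\|_{s,x}\le b$, then $\pm\sum_xB_x\le Cb\,D$.*

*Proof. Step 1: local projections.* Let $\chi$ be the indicator of $\Lambda(x,r)$. Let $P'$ be any of the four band projections: $P$ and $1-P$ for species $+$, and their conjugates for species $-$. Take the spectral subspace of $P'\chi P'$ for eigenvalues $\ge1/2$. Let $\mathcal S$ be the orthogonal sum of these four subspaces and the frozen modes in $\Lambda(x,r)$.

Exponential decay of $P$ has two consequences.

First, a unit vector of $\mathcal S$ has norm at most $Ce^{-cr'}$ outside $\Lambda(x,r')$, for $r'\ge2r$. This is because a unit vector in one of the four subspaces equals $P'\chi P'v$ with $\|v\|\le2$.

Second, a unit vector $v$ supported in $\Lambda(x,r/2)$ lies within $Ce^{-cr}$ of $\mathcal S$. This is because the part of $P'v$ orthogonal to $\mathcal S$ has norm at most $2\|P'(1-\chi)P'v\|$. In particular, for $r\ge r_0$ the two lower-band subspaces of $\mathcal S$ have a common dimension $d\ge1$.

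Let $\Pi^\pm$ project onto the Fock states in which every mode of $\mathcal S$ has the same occupation as in $\Psi_\pm$. These two projections are orthogonal. Put $\Pi_{x,r}=\Pi^++\Pi^-$. Then $\Pi_{x,r}\Pi_*=\Pi_*$, and $\Pi_{x,r}=\Pi_*$ once the square covers the torus. Each $\Pi^\pm$ is a product of $O(r^2)$ one-mode projections, so truncating the modes gives

$$
d_x(\Pi_{x,r},r')\le Ce^{-cr'}\qquad(r'\ge2r). \tag{B1}
$$

For $B$ supported in $\Lambda(x,r/2)$ we also have

$$
\|B\,\Pi_{x,r}\|\le\|B\Psi_+\|+\|B\Psi_-\|+Ce^{-cr}\|B\|. \tag{B2}
$$

To see this, rotate the one-particle space of $\Lambda(x,r/2)$ onto its projection in $\mathcal S$. This can be done by a unitary $u$ for which $u-1$ has rank $O(r^2)$ and norm at most $Ce^{-cr}$. The second quantization of $u$ differs from 1 by at most the trace norm of $u-1$. Thus $B$ is within $Ce^{-cr}\|B\|$ of an operator $B'$ in the algebra generated by the modes of $\mathcal S$. In that algebra $\Pi^\pm$ is a minimal projection, so $\|B'\Pi^\pm\|=\|B'\Psi_\pm\|$. This proves (B2).

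*Step 2: comparison with $D$.* Let $N_\pm$ count the particles in the two lower-band subspaces of $\mathcal S$. Let $N'$ count its upper-band particles and its frozen-mode excitations. These operators commute, and

$$
1-\Pi_{x,r}\le N'+N_+N_-+(d-N_+)(d-N_-),
$$

because the right side is a nonnegative integer that vanishes exactly on the range of $\Pi_{x,r}$.

The spectral cutoff at $1/2$ gives $N_\sigma\le2\sum_ip_{i\sigma}^\dagger p_{i\sigma}$ and $d-N_\sigma\le2\sum_ip_{i\sigma}p_{i\sigma}^\dagger$, with sums over the square, and similarly for the upper bands. Bilinears of different species commute. The last two terms are therefore bounded by $4\sum_{i,j}(A_{ij}^\dagger A_{ij}+A_{ij}A_{ij}^\dagger)$, with $i,j$ in the square. Summing over $x$ and using Lemma 1, we obtain

$$
\sum_x(1-\Pi_{x,r})\le Cr^{\kappa+4}D. \tag{B3}
$$

*Step 3: summation over scales.* Fix $x$. Put $r_k=4^kr_0$ and $\Pi_k=\Pi_{x,r_k}$, for $k$ up to the first index at which the square covers the torus. Put $Z_0=1$ and $Z_k=\Pi_0\cdots\Pi_{k-1}$. Telescoping gives

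$$
1-\Pi_*=\sum_kZ_k(1-\Pi_k).
$$

For $k\ge1$, the operator $B_xZ_{k-1}$ annihilates $\Psi_\pm$. By (B1), it is within $Cb\,r_k^{-s}$ of an operator supported in $\Lambda(x,r_{k-1}/2)$. Hence (B2) gives $\|B_xZ_k\|\le Cb\,r_k^{-s}$, which is trivially true for $k=0$ as well.

Since $B_x$ is Hermitian, it follows that $\|Z_k^\dagger B_xZ_{k'}\|\le Cb\,(r_kr_{k'})^{-s/2}$. Therefore

$$
|\langle\psi,B_x\psi\rangle|\le Cb\Big(\sum_kr_k^{-s/2}\|(1-\Pi_k)\psi\|\Big)^2\le C'b\sum_kr_k^{-s/2}\|(1-\Pi_k)\psi\|^2 .
$$

Sum over $x$, apply (B3), and choose $s=2\kappa+10$. ∎

**Lemma 3.** *$D\ge c_0(1-\Pi_*)$, where $c_0>0$ depends only on $P$.*

*Proof.* We use the Fourier splitting familiar from Nash's inequality [21]. The operator $D$ commutes with $N_Q+\sum_i\eta_i$, and is at least 1 where this number is nonzero. We may thus discard the frozen modes and assume $N_Q=0$. Define

$$
\rho_x=\sum_{i\in\text{cell }x}\big(p_{i+}p_{i+}^\dagger+p_{i-}^\dagger p_{i-}\big)\ge0 .
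$$

Then $\rho_x\Psi_+=0$ and $\rho_x\Psi_-=2\Psi_-$.

The sum $\sum_x\rho_x$ counts holes in the lower $+$ band and particles in the lower $-$ band. It commutes with $D$ and with each $\rho_x$. Its eigenvalues are $m=0,\dots,2L^2$, and the two extreme values belong only to $\Psi_\pm$. Time reversal maps $m$ to $2L^2-m$. It is therefore enough to consider a unit vector $\psi$ in a sector with $1\le m\le L^2$. Write $\mathcal D=\langle\psi,D\psi\rangle$.

Apply Lemma 2 to $\rho_x(2-\rho_x)$, and to $(\rho_{x+e}-\rho_x)^2$ for the two primitive translations $e$. This gives

$$
\sum_x\|\rho_x\psi\|^2\ge2m-C\mathcal D,\qquad \sum_{x,e}\|(\rho_{x+e}-\rho_x)\psi\|^2\le C\mathcal D. \tag{B4}
$$

By positivity of $\rho_x$ and the Cauchy-Schwarz inequality, $\hat\rho_{\mathbf k}=\sum_xe^{i\mathbf k\cdot x}\rho_x$ has norm at most $m$ in this sector. There are at most $k_0^2L^2$ nonzero momenta with $|\mathbf k|_\infty<k_0$. Split Parseval's sum into $\mathbf k=0$, these momenta, and the rest, and use the second bound in (B4) on the rest:

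$$
\sum_x\|\rho_x\psi\|^2=\frac1{L^2}\sum_{\mathbf k}\|\hat\rho_{\mathbf k}\psi\|^2\le\frac{m^2}{L^2}+k_0^2m^2+\frac{C\mathcal D}{k_0^2}.
$$

Choose $k_0^2=1/(2m)$. Together with the first bound in (B4) and $m\le L^2$, this yields $m/2\le C(1+2m)\mathcal D$. Hence $\mathcal D\ge1/(6C)$. ∎

## Appendix C: Stability and elimination of frozen modes

*Definitions.* An *interaction* is a sum $X=\sum_xX_x$ of translates of a Hermitian, number-conserving operator $X_0$. We require that $X_0$ converge as $L\to\infty$, and that $\limsup_L\|X_0\|_{s,0}<\infty$ for all $s$.

An interaction is *short-ranged* if this norm is finite with a weight $e^{\mu r}$, $\mu>0$, in place of $(1+r)^s$. A family $X^\lambda$ is *bounded*, respectively *null*, if for a common $\mu$ these exponential norms are bounded, respectively tend to zero as $\lambda\to\infty$.

A *dressing* is a finite product of real unitaries, each generated in unit time by a time-dependent interaction. An example is a periodic one-particle rotation by elements of $SO(k)$ inside disjoint finite clusters.

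We use the following standard consequences of the Lieb-Robinson bounds [22,23].

- **(L1)** Evolution for unit time under a time-dependent interaction increases $\|\cdot\|_{s,x}$ by at most a constant factor. This factor depends only on $s$ and on bounds on the norms of the generator.
- **(L2)** For a short-ranged generator, possibly time-dependent, the factor grows at most polynomially in time.

These evolutions converge locally as $L\to\infty$. Adding on-site potentials of any size to the generator does not affect the bounds, because the interaction picture removes them and preserves all supports and norms.

A real short-ranged Hamiltonian $H$ is called *$\gamma$-rigid* if there are a dressing $\mathcal R$, a number $E$ and an operator $G$ such that

$$
\mathcal R^\dagger H\mathcal R=E+G+O(L^{-\infty}),\qquad G\,\Pi_*=0,\qquad G\ge\gamma D, \tag{C1}
$$

with the error measured in operator norm. Its *dressed states* are $\mathcal R\Psi_\pm$. By (A3), $H_*$ is $U/6$-rigid. By Lemma 3, a $\gamma$-rigid Hamiltonian has two eigenvalues $E+O(L^{-\infty})$, followed by a gap of at least $\gamma c_0-O(L^{-\infty})$.

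The numbers of $+$ particles in $\Psi_+$ and $\Psi_-$ differ by $L^2$. No operator supported in $\Lambda(x,L/4)$ can change that number by so much. Thus, if all the norms $\|B\|_{s,x}$ stay bounded as $L\to\infty$,

$$
\langle\Psi_+,B\Psi_-\rangle=O(L^{-\infty}). \tag{C2}
$$

**Lemma 4.** *Let $H^\lambda=K^\lambda+X^\lambda$ be $\gamma$-rigid with a common dressing, where $K^\lambda$ consists of on-site potentials and $X^\lambda$ is bounded. Let $W^\lambda$ be real and null. Then $H^\lambda+W^\lambda$ is $\gamma/2$-rigid for large $\lambda$. The resulting change in the dressed-state expectation of any fixed local observable tends to zero.*

*Proof.* We combine quasi-adiabatic continuation [24] with Lemma 2, following the strategy of Refs. [18,19]. Drop the index $\lambda$. Let $H_u=H+uW$ for $0\le u\le1$, with Heisenberg evolution $\tau^u_t$, and put $g=\gamma c_0/4$.

Choose a real even Schwartz function $w$ of integral one whose Fourier transform is supported in $(-g,g)$. Define

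$$
F_u(B)=\int w(t)\,\tau_t^u(B)\,dt,\qquad \mathcal I_u(B)=\int w(t)\int_0^t\tau^u_{t'}(B)\,dt'\,dt .
$$

Then $F_u(B)=B+i[H_u,\mathcal I_u(B)]$. For real $B$, both $F_u(B)$ and $i\mathcal I_u(B)$ are real. By (L2), the solution of $\partial_uR_u=i\mathcal I_u(W)R_u$ with $R_0=1$ is a dressing, and all the norms $\|\cdot\|_{s,x}$ of the terms of its generator tend to zero with $W$. This gives the last assertion of the lemma. Moreover,

$$
\partial_u\big(R_u^\dagger H_uR_u\big)=\sum_xR_u^\dagger F_u(W_x)R_u. \tag{C3}
$$

Suppose that the two lowest levels are separated from the rest by at least $g$ throughout $[0,u]$. By the choice of $w$, each term on the right of (C3) commutes with the corresponding spectral projection of $R_u^\dagger H_uR_u$. That projection is therefore constant on $[0,u]$. By (C1) it equals $\mathcal R\Pi_*\mathcal R^\dagger+O(L^{-\infty})$. Consequently, the real Hermitian operators

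$$
B_x=\int_0^u\mathcal R^\dagger R_{u'}^\dagger F_{u'}(W_x)R_{u'}\mathcal R\,du'
$$

commute with $\Pi_*$ up to $O(L^{-\infty})$. By (L1) and (L2), $\|B_x\|_{s,x}\le\varepsilon_\lambda$ for large $L$, where $\varepsilon_\lambda\to0$ independently of $u$ and of $K^\lambda$.

Since $B_x$ is real, it has the same expectation $\beta$ in $\Psi_+$ and in $\Psi_-$. With (C2), this gives

$$
B_x=\beta+B_x'+O(L^{-\infty}),\qquad B_x'=(1-\Pi_*)(B_x-\beta)(1-\Pi_*).
$$

Only radii $r\le L$ enter the norms, so $\|B'_x\|_{s,x}\le3\varepsilon_\lambda+O(L^{-\infty})$. For large $\lambda$, and then large $L$, Lemma 2 gives $G+\sum_xB_x'\ge\gamma D/2$.

Integrating (C3) now shows that $H_u$ satisfies (C1) with $\gamma/2$ and the dressing $R_u\mathcal R$, with errors uniform in $u$. Its gap is thus at least $2g-O(L^{-\infty})>g$. By continuity of the eigenvalues, the gap assumption extends to $u=1$. ∎

Now enlarge the system by new frozen modes. The *compression* of an operator is its restriction, as a quadratic form, to the states in which $\eta_i=0$ for all new modes.

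**Lemma 5.** *Let $X$ be a real finite-range interaction whose compression $\bar X$ is $\gamma$-rigid. Let $K^\lambda=\sum_iE_i^\lambda\eta_i$ be a periodic sum over the new modes, with $\min_iE_i^\lambda\to\infty$. Let $W^\lambda$ be real and null. Then $K^\lambda+X+W^\lambda$ is $\gamma/2$-rigid for large $\lambda$. Local expectations in its dressed states tend to those in the dressed states of $\bar X$, extended by $\eta_i=0$.*

*Proof.* We perform one local Schrieffer-Wolff step [25]. Let $K_x$ be the part of $K^\lambda$ in the support of $X_x$. Let $Q_x$ project onto the kernel of $K_x$, and put $Q_x^\perp=1-Q_x$. Define

$$
X^{\rm od}=\sum_x\big(Q_x^\perp X_xQ_x+{\rm h.c.}\big),\qquad S=\sum_x\big(K_x^{-1}Q_x^\perp X_xQ_x-{\rm h.c.}\big).
$$

Then $[S,K^\lambda]=-X^{\rm od}$. The operator $S$ is real, has fixed range, and has local terms that tend to zero. Using

$$
e^SK^\lambda e^{-S}=K^\lambda-\int_0^1e^{uS}X^{\rm od}e^{-uS}\,du
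$$

and the Lieb-Robinson bound for $S$, we obtain

$$
e^S(K^\lambda+X+W^\lambda)e^{-S}=K^\lambda+X-X^{\rm od}+\text{a real null family}.
$$

Write $Q_xX_xQ_x=\bar X_xQ_x$, where $\bar X_x$ acts on the old modes. Then

$$
X-X^{\rm od}=\bar X+Y,\qquad Y=\sum_xQ_x^\perp(X_x-\bar X_x)Q_x^\perp\ge-C\sum_{\rm new}\eta_i .
$$

Thus $K^\lambda+Y$ annihilates the states in which all new $\eta_i$ vanish, and $K^\lambda+Y\ge\gamma\sum_{\rm new}\eta_i$ for large $\lambda$.

The dressing of $\bar X$ commutes with the new $\eta_i$. Hence $K^\lambda+\bar X+Y$ is $\gamma$-rigid with that same dressing, and Lemma 4 applies. Finally, $e^{-S}$ is a dressing whose effect on local observables tends to zero. ∎

## Appendix D: Generation of the hopping pattern from on-site potentials

*Rings and barriers.* Label the $A$ sites by $(X_1,X_2)\in\mathbb Z^2$. The *rings* are the boundaries of the plaquettes with lower left corner $(2y_1,2y_2)$, for $y\in\mathbb Z^2$. They are disjoint and contain all $A$ sites. The remaining sites, four per ring, are the *barriers*. Each barrier joins corners of two adjacent rings, and two adjacent rings are joined by two barriers.

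Take $q=1$ for filling $1/3$ and $q=3$ for filling $2/3$. We use potentials of the form

$$
\epsilon_i=\begin{cases}J^2v_i&\text{on barriers},\\[2pt] 2J\cos(\pi q/4)+w_i&\text{on rings},\end{cases} \tag{D1}
$$

where $v_i\ne0$ and $w_i$ are periodic and independent of $J$. The one-particle Hamiltonian is

$$
h=J^2v+J(t_0+t_1)+w .
$$

Here $t_0$ contains the hopping and the uniform shift within the rings, and $t_1$ is the hopping between rings and barriers.

On each ring, $t_0$ has the eigenvalues $2\cos(\pi q/4)-2\cos(\pi k/4)$, with $k$ modulo 8. Of these, $2q-1$ are negative and two are zero. The zero modes are

$$
\tfrac12\cos(\pi qm/4),\qquad\tfrac12\sin(\pi qm/4). \tag{D2}
$$

At each corner, one of them equals $\pm1/2$ and the other vanishes. Call $a_y$ the mode that is nonzero on the corners with $X_1+X_2+y_1+y_2$ even, and call the other one $b_y$. Between adjacent rings, one barrier then joins $a$ to $a$, and the other joins $b$ to $b$.

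We regard $a_y,b_y$ as the two sites on a rung of a bilayer square lattice. The barriers correspond one-to-one to the in-layer bonds. The other six modes of each ring and the barriers are frozen. They are designated as filled if their energy is negative, and as empty otherwise.

*Compression of the repulsion.* For a ring site $i$, the compression of $n_i$ is a constant plus $f_i^\dagger f_i$, where $f_i$ is the component of $c_i$ in the modes (D2). The repulsion therefore compresses to a constant, plus real one-particle terms within rungs, plus

$$
\mathcal V=U\sum_yn_{ya}n_{yb}+\sum_{\substack{i<j\\ \text{on different rings}}}V(r_{ij})\,f_i^\dagger f_j^\dagger f_jf_i. \tag{D3}
$$

To check the coefficient $U$, occupy both modes (D2). The probability of finding the two particles on the sites $m,m'$ is $\frac1{16}\sin^2[\pi q(m-m')/4]$. It equals $1/32$ for each of the eight pairs at distance $a$ and the eight at distance $\sqrt5a$. It equals $1/16$ for each of the four pairs at distance $\sqrt2a$ and the four corner pairs at distance $2a$. It vanishes for opposite sites. This gives Eq. (2). Note that $\mathcal V$ does not depend on $v$ or $w$.

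A *bilayer Hamiltonian* is $\mathcal V$ plus any periodic real quadratic form made of on-site energies and of hopping on rungs and in-layer bonds.

**Lemma 6.** *Let $H_{\rm b}$ be a $\gamma$-rigid bilayer Hamiltonian whose in-layer amplitudes are all nonzero. Then $v,w$ can be chosen so that (1), with the potential (D1), is $\gamma/2$-rigid for all large $J$. Reversing the sign of an in-layer amplitude reverses the designated occupation of its barrier.*

*Proof.* Let $v^{-1}$ be the inverse of $v$ on the barriers and zero elsewhere. The real antisymmetric matrix $\zeta=v^{-1}t_1-t_1v^{-1}$ has finite range and satisfies $[\zeta,v]=-t_1$. Expanding the exponentials gives

$$
e^{\zeta/J}he^{-\zeta/J}=J^2v+Jt_0+\Big(w+\tfrac12[\zeta,t_1]+[\zeta,t_0]\Big)+O(1/J). \tag{D4}
$$

The remainder is null as $J\to\infty$, and so is the change of the repulsion under this rotation.

Now diagonalize $t_0$ by a real rotation within each ring. Up to a constant, $H$ takes the form of Lemma 5 with $\lambda=J$. The first two terms of (D4) give $K^\lambda$. The bracket and the repulsion give $X$.

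The term $[\zeta,t_0]$ connects rings to barriers, so it compresses to zero. The ring block of $\frac12[\zeta,t_1]$ is $-t_1v^{-1}t_1$. It produces one-particle terms within rungs, and the amplitude $\pm1/(4v_i)$ on the bond of barrier $i$, with a sign fixed by (D2). Choose $v_i$ to match the amplitude in $H_{\rm b}$.

The potentials $w_i$ on the ring sites $m=0,1,2$ compress to three linearly independent real symmetric $2\times2$ matrices. We can thus choose them to match all one-particle terms within each rung. The compression of $X$ is then $H_{\rm b}$ plus a constant, and Lemma 5 applies. ∎

It remains to find $H_{\rm b}$. One cell of App. A will correspond to $\ell\times\ell$ rungs.

**Lemma 7.** *For some even $\ell$ there is a $U/96$-rigid bilayer Hamiltonian of period $\ell$ with the following properties.*

1. *All in-layer amplitudes are nonzero, and their signs designate exactly $3\ell^2-1$ barriers per cell as filled.*
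2. *The dressed states have one particle per cell.*
3. *On some rung of each cell, the dressed-state expectation of $i(a^\dagger b-b^\dagger a)$ has modulus greater than $2/5$.*

*Proof. Step 1: truncation.* Cut off the hopping of $H_*$ at a large finite range. The discarded part is null as the range grows. By Lemma 4, we can fix a range for which the truncated Hamiltonian $H_1$ is $U/12$-rigid. Let $t_{oo'}$ be its real hopping matrix, where $o$ runs over the orbitals $a_i,b_i$ of App. A.

*Step 2: layout.* For each honeycomb site $i$, draw a small cross in its unit cell. The horizontal bar represents $a_i$ and the vertical bar represents $b_i$. For each pair $o\ne o'$ with $t_{oo'}\neq0$, join the two bars by a path of short, alternately horizontal and vertical segments, meeting the bars at right angles. Do this periodically.

There are finitely many segments modulo translations. We can therefore give them rational endpoints in general position, so that the horizontal segments, bars included, are pairwise disjoint, and likewise the vertical ones.

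Scale the drawing by a large even $\ell$, so that it lies on the square grid. Put horizontal segments in layer $a$ and vertical segments in layer $b$. Use rungs at the corners of the paths and where they attach to the bars. Segments that merely cross then share no site.

Cut each path at one in-layer bond. Each bar, with its attached half-paths, is now a finite tree $\mathcal T_o$, and these trees are disjoint. The center of a cross is a rung, which we call a *hub*. It contains one site of each of the two trees of that cross.

The drawing uses $O(\ell)$ bonds per cell. Fix $\ell$ so large that it uses fewer than $\ell^2$, and that the rings of distinct hubs are farther apart than the range of $V$.

*Step 3: one orbital per tree.* Let $\varphi_o$ be the normalized vector on $\mathcal T_o$ proportional to 1 on its hub site and to $\delta>0$ on its other sites. The operator

$$
K=\sum_o\sum_{\text{bonds }(j,j')\text{ of }\mathcal T_o}\Big(\frac{c_j}{\varphi_o(j)}-\frac{c_{j'}}{\varphi_o(j')}\Big)^{\!\dagger}\Big(\frac{c_j}{\varphi_o(j)}-\frac{c_{j'}}{\varphi_o(j')}\Big)+\sum_{j\text{ in no tree}}n_j
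$$

is a nonnegative quadratic form of bilayer type. Its zero modes are exactly the $\varphi_o$. A real rotation in each tree diagonalizes $K$ and carries $\varphi_o$ to the hub site. We identify $\varphi_o$ with the orbital $o$, and designate all other modes as frozen and empty.

Let $X$ be the sum of three terms:

- the interaction $\mathcal V$;
- the on-site energy $t_{oo}$ on every site of $\mathcal T_o$;
- the hopping $t_{oo'}/[\varphi_o(j)\varphi_{o'}(j')]$ on the cut bond $(j,j')$ between $\mathcal T_o$ and $\mathcal T_{o'}$.

The compression of a normal-ordered operator replaces $c_j$ by $\varphi_o(j)c_o$ if $j\in\mathcal T_o$, and by zero if $j$ lies in no tree. The quadratic part of $X$ therefore compresses exactly to that of $H_1$.

The Hubbard terms on the hubs compress to $U\sum_in_{ia}n_{ib}$, up to local terms of size $O(\delta^2)$. Every other term of (D3) contains at least two operators on a rung that is not a hub, so its compression is $O(\delta^2)$. Hence $\bar X-H_1$ is null as $\delta\to0$, up to a constant.

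By Lemma 4, fix $\delta$ so that $\bar X$ is $U/24$-rigid. By Lemma 5, then fix $\lambda$ so that $\lambda K+X$ is $U/48$-rigid.

*Step 4: unused bonds.* Each cell has $4\ell^2$ in-layer bonds, and fewer than $\ell^2$ of them have been used. Give the others small nonzero amplitudes, with signs chosen so that exactly $3\ell^2-1$ barriers are filled in total. By Lemma 4, the result is $U/96$-rigid if these amplitudes are small enough. This proves property 1.

Dressings conserve the particle number, which gives property 2.

In $\Psi_\pm$, the operator $i(a_i^\dagger b_i-b_i^\dagger a_i)=n_{i+}-n_{i-}$ has expectation $\pm P_{ii}$, and $P_{ii}>2/5$. The rotation in the trees changes its expectation on the hub by $O(\delta)$. By Lemmas 4 and 5, every other step changes it by an arbitrarily small amount. This gives property 3. ∎

## Appendix E: Details of the ground states

We now prove the theorem. Lemmas 6 and 7 provide $\ell$, $v$, $w$ and $J_0$ such that $H$ is $U/192$-rigid for $J\ge J_0$. By Lemma 4, every sufficiently small perturbation of the stated kind leaves it $U/384$-rigid and changes local expectations arbitrarily little. The following argument covers both cases. Let $\Phi_\pm=\mathcal R\Psi_\pm$ be the dressed states.

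*Spectrum and filling.* Equation (C1) and Lemma 3 give the spectral statements in (a), with $c_\nu=c_0/400$. They also show that the low-energy projection equals $\mathcal R\Pi_*\mathcal R^\dagger+O(L^{-\infty})$.

A supercell has $12\ell^2$ sites. The filled ring modes, the filled barriers and the bilayer contribute

$$
(2q-1)\ell^2+(3\ell^2-1)+1=(2q+2)\ell^2
$$

particles to $\Phi_\pm$. This is filling $1/3$ for $q=1$ and $2/3$ for $q=3$. The exact low-energy projection commutes with the particle number, so for large $L$ it lies in the same sector.

*Loop currents.* Since $\mathcal R$ is real, $\Phi_-=T\Phi_+$. The limits $\omega_\pm$ exist and are periodic, because the dressing and the states $\Psi_\pm$ converge locally.

In terms of the ring momenta, $I=\sum_k2\sin(\pi k/4)\,n_k$. The contributions of the frozen modes cancel, so the compression of $I$ is

$$
\sqrt2\,(n_q-n_{-q})=\pm\sqrt2\;i(a^\dagger b-b^\dagger a).
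$$

By Lemmas 5 and 7, on the ring of a hub $|\omega_\pm(I)|$ tends, as $J\to\infty$, to a number larger than $2\sqrt2/5>1/2$. Increasing $J_0$ if necessary proves (b).

*Hall conductivity.* A state $\omega$ of the infinite system is a gapped ground state of $H$ if, for some $g>0$ and all local $B$,

$$
\omega\big(B^\dagger[H,B]\big)\ge g\big(\omega(B^\dagger B)-|\omega(B)|^2\big). \tag{E1}
$$

By (C1) and Lemma 3,

$$
\langle\Phi_+,B^\dagger[H,B]\Phi_+\rangle\ge c_\nu U\Big(\|B\Phi_+\|^2-\sum_{\sigma=\pm}|\langle\Phi_\sigma,B\Phi_+\rangle|^2\Big)-O(L^{-\infty}).
$$

The term with $\sigma=-$ vanishes in the limit, by (C2). Thus $\omega_+$ satisfies (E1), and so does $\omega_-$.

We use the following result [23]; see also Ref. [26]. A periodic gapped ground state of a periodic, short-ranged, number-conserving Hamiltonian has a Hall conductivity, defined by the current response to a uniform electric field. It depends only on the state. It takes the same value for two such states that are related by the evolution under a time-dependent, periodic, number-conserving interaction with superpolynomial decay.

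The state $\Psi_+$ is the gapped ground state of the quadratic Hamiltonian $\sum_x\rho_x+N_Q+\sum_i\eta_i$. Its occupied bands are the band $P$ and the on-site filled frozen modes, so its Hall conductivity is $\nu e^2/h$ [1]. For $\Psi_-$, the band $P$ is replaced by its complex conjugate, which has Chern number $-\nu$. The states $\omega_\pm$ are obtained from these two states by a dressing. Their Hall conductivities are therefore $\pm\nu e^2/h$, which proves (c). ∎
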